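\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\R{\mathbb R}
\newcommand\ka{\kappa}
\newcommand\om{\omega}
\newcommand\cN{\mathcal N}
\newcommand\cT{\mathcal T}
\newcommand\rk{\operatorname{rk}}
\newcommand\tr{\operatorname{tr}}
\newcommand\Ker{\operatorname{Ker}}
\newcommand\Ric{\operatorname{Ric}}
\newcommand\End{\operatorname{End}}
\newcommand\cyc{\sum_{\mathrm{cyc}}}
\newcommand\<{\langle}
\renewcommand\>{\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Jacobi operators with one eigenvalue of high multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Osserman condition prescribes all the eigenvalues of the Jacobi operator. We study Riemannian manifolds on which only one eigenvalue, of high multiplicity, is independent of the direction. If the manifold is Einstein and that eigenvalue is extremal or has constant multiplicity, then the manifold is two-point homogeneous. Without the Einstein condition we obtain local classifications. If a suitable type number is at least three, the manifold is a quotient of a pseudo-Riemannian space form by a Lie group; the Cayley plane shows that three is sharp. If the eigenvalue is extremal, no nondegeneracy is needed: near a generic point the manifold is a quotient of a space whose conullity is bounded independently of the dimension. Completeness is never assumed.
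\end{abstract}

\section{Introduction}

Let $M^n$ be a connected Riemannian manifold with curvature tensor $R$. The \emph{Jacobi operator} of a vector $X$ is $R_X=R(\cdot\,,X)X$. Its eigenvalues are always taken on $X^\perp$, with $X$ a unit vector. We call $M$ \emph{two-point homogeneous} if it is locally isometric to a Euclidean space or to a rank-one symmetric space.

Osserman \cite{Os} conjectured that $M$ is two-point homogeneous whenever the eigenvalues of $R_X$ are constant on the unit tangent bundle. Chi \cite{Chi} proved this for $n=4$ and for $n$ not divisible by $4$, and Nikolayevsky \cite{N1,N2} for all $n\ne16$. For $n=16$ see \cite{N3}; we add nothing to that case. The proof in \cite{N1} follows a scheme of Gilkey, Swann and Vanhecke \cite{GSV}. Topology supplies an eigenvalue of high multiplicity, and the constancy of the remaining eigenvalues then produces a Clifford structure. We ask what geometry is forced by the first eigenvalue alone.

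Let $\ka$ be a smooth function on $M$, and put
$$
Q(X,Y)Z=R(X,Y)Z-\ka\,(\<Y,Z\>X-\<X,Z\>Y).
$$

\begin{definition}
The \emph{$\ka$-rank} of $M$ at $p$ is the maximal rank of $Q_X$, $X\in T_pM$. We call $\ka$ \emph{extremal} if $\sec\ge\ka$ everywhere or $\sec\le\ka$ everywhere.
\end{definition}

So the $\ka$-rank is at most $\nu$ exactly when $\ka(p)$ is an eigenvalue of multiplicity at least $n-1-\nu$ of every Jacobi operator at $p$. The case $\nu=0$ is Schur's theorem, and we assume $\nu\ge1$. Below, $N(\nu)$ is a constant depending only on $\nu$. The value given by our proof is very large.

\begin{theorem}\label{t1}
An Einstein manifold $M^n$ is two-point homogeneous in each of the following cases.
\begin{itemize}
\item[(a)] Every Jacobi operator has the eigenvalue $\ka$ with multiplicity exactly $n-1-\nu$, and $n>(\nu+1)^2$.
\item[(b)] The function $\ka$ is extremal, the $\ka$-rank is at most $\nu$, and $n>N(\nu)$.
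\end{itemize}
\end{theorem}

\begin{corollary}
An Einstein manifold of dimension $n>256$ is two-point homogeneous if its Jacobi operators have an eigenvalue $\ka$ of constant multiplicity at least $(n-1)/2$.
\end{corollary}

An Osserman manifold is Einstein and, in these dimensions, has such an eigenvalue \cite[Section 2]{N1}. So for $n>256$ the Corollary contains the Osserman Conjecture, and it uses the other eigenvalues only through their sum.

High multiplicity alone is not enough in Theorem~\ref{t1}. The Damek--Ricci spaces whose nilradical has two-dimensional centre are Einstein and nonsymmetric, and their dimension is unbounded. In the standard normalization all their Jacobi operators have the eigenvalue $-\frac14$ with multiplicity at least $n-7$ \cite[Chapter 4]{BTV}.

Theorem~\ref{t1} rests on two structure theorems which do not involve the Einstein condition. We write $M=P/G$ if $P\to M$ is a principal $G$-bundle with an invariant pseudo-Riemannian metric for which the projection is a pseudo-Riemannian submersion. For constant $\ka$, the \emph{$\ka$-nullity} of $P$ is the space $\cN=\{a:T(a,\cdot,\cdot,\cdot)=0\}$, where $T$ is defined on $P$ as $Q$ is on $M$. Its codimension is the \emph{$\ka$-conullity}. By O'Neill's formula, the $\ka$-rank of $P/G$ is at most $\dim G$ plus the $\ka$-conullity of $P$. Both theorems are converses of this observation.

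\begin{definition}
Let the $\ka$-rank at $p$ be $\nu$. The \emph{type number} at $p$ is the largest $\tau$ for which there are $X_1,\dots,X_\tau\in T_pM$ such that $Q_{X_i}X_j=0$ for all $i,j$ and the images of the $Q_{X_i}$ span a space of dimension $\tau\nu$.
\end{definition}

\begin{theorem}\label{t2}
Let $M^n$ be simply connected, with $\ka$-rank $\nu$ and type number at least $3$ at every point. Then $\ka$ is constant and $M=P/G$, where $P$ has constant curvature $\ka$ and $\dim G=\nu$.

The group $G$ is a group of isometries of the model space form $S$ of $P$. For any pseudo-Riemannian submersion into $M$ from a connected open subset of an $(n+\nu)$-dimensional space form of curvature $\ka$, the fibres are, up to a congruence, tangent to the orbits of $G$ in $S$.

The assumptions on the $\ka$-rank and the type number hold if $\ka$ has constant multiplicity $n-1-\nu$ and $n\ge5\nu$.
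\end{theorem}

\begin{theorem}\label{t3}
Let $\ka$ be extremal, let the $\ka$-rank of $M^n$ be at most $\nu$, and let $n>N(\nu)$. Then $\ka$ is constant, and every point of an open dense subset of $M$ has a neighbourhood of the form $P/G$, where $\dim G\le\nu$ and the $\ka$-conullity of $P$ is at most $N(\nu)$.
\end{theorem}

Constant Jacobi eigenvalues have been studied one at a time by Schmidt and Wolfson \cite{SW} in dimension three, and for $\nu=1$ by Schmidt, Shankar and Spatzier \cite{SSS}, with a classification in the K\"ahler case. Andreji\'c \cite{An} considers Jacobi operators with two eigenvalues. The rank rigidity theorems of \cite{Ha,SSW} also concern one extremal eigenvalue. They allow any multiplicity, but they require parallel eigenvectors along geodesics and a closed or complete manifold.

Theorem~\ref{t2} does for submersions what Allendoerfer's theorem \cite{Al} does for immersions, and the type number is modelled on his. Its second assertion is a local relative of the homogeneity theorem of Gromoll and Grove \cite{GG}. Parts (a) and (b) of Proposition~\ref{p1} adapt the linear decomposition and the dimension count of \cite[Section 4]{N1}. Part (c) separates forms of high and low rank, a device familiar from \cite{AH}.

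In Section~\ref{s2} we state four Propositions and deduce the Theorems. The Propositions are proved in Sections~\ref{s3}--\ref{s6}.

\section{Curvature tensors of O'Neill type. Proof of the Theorems}\label{s2}

Let $V$ be a Euclidean space. We write $Q(X,Y,Z,W)=\<Q(X,Y)Z,W\>$ and $Q_X(Y,Z)=Q(Y,X,X,Z)$. Let $E$ be a space with a nondegenerate scalar product of any signature, and let $\om:\Lambda^2V\to E$ be linear. For $e\in E$ define $\om_e$ and $J_e$ by $\om_e(X,Y)=\<J_eX,Y\>=\<\om(X,Y),e\>$.

\begin{definition}
The \emph{tensor of O'Neill type} associated with $\om$ is
\begin{multline}\label{e1}
Q^\om(X,Y,Z,W)=\<\om(X,W),\om(Y,Z)\>-\<\om(X,Z),\om(Y,W)\>\\
-2\<\om(X,Y),\om(Z,W)\>.
\end{multline}
\end{definition}

This is an algebraic curvature tensor, and $Q^\om_X(Y,Z)=3\<\om(X,Y),\om(X,Z)\>$. For a pseudo-Riemannian submersion $P\to M$, let $\om(X,Y)$ be the vertical part of $\nabla_XY$, for horizontal $X,Y$. We call $\om$ the O'Neill tensor. By \cite{ON,Gr},
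\begin{equation}\label{e2}
Q=T+Q^\om\quad\text{on horizontal vectors.}
\end{equation}

Put $K(X_1,\dots,X_j)=\bigcap_i\Ker\om(X_i,\cdot)$. The tuple $X_1,\dots,X_j$ is \emph{isotropic} if all the $\om(X_i,X_l)$ vanish. It is \emph{free} on a subspace $W$ if $Z\mapsto(\om(X_i,Z))_i$ maps $W$ onto $E^j$; by default $W=V$. If $\dim E=\nu$ is the $\ka$-rank and $Q=Q^\om$, then type number at least $3$ means that there is a free isotropic triple.

Let $r(W)$ be the least rank of $\om_e$ on $W\times W$, over $e\ne0$. Passing to a subspace of codimension $l$ lowers $r(W)$ by at most $2l$.

\begin{lemma}\label{l1}
Let $k=\dim E\ge1$ and $j\ge0$. Suppose that $X_1,\dots,X_j\in W$ are free on $W$, and that $L\subset W$ has codimension at most $r(W)-(j+1)k$. Then $X_1,\dots,X_j,X$ are free on $W$ for almost all $X\in L$. In particular, there is a free isotropic triple if $r(W)\ge5k$.
\end{lemma}

\begin{proof}
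The vector $X$ fails only if, for some $e\ne0$, the functional $\om_e(X,\cdot)|_W$ lies in a fixed space of dimension $jk$. For each $e$ this confines $X$ to a subspace of codimension at least $k$ in $L$. The lines $\R e$ form a family of dimension $k-1$, so the failing vectors form a null set. For the last claim take $L=W\cap K(X_1,\dots,X_j)$, with $j=0,1,2$.
\end{proof}

We now fix the constants. Put
$$
d(c)=(c+\nu)+(c+\nu)^3,\qquad f(c)=30\nu+2(d(c)+\nu+1)^2,
$$
$$
c_0=\nu,\qquad c_{j+1}=2c_j+f(c_j),\qquad N(\nu)=d(c_\nu)+3 .
$$

\begin{proposition}\label{p1}
Let $Q$ be an algebraic curvature tensor on $V=\R^n$.
\begin{itemize}
\item[(a)] Suppose that $\max\rk Q_X=\nu$ and that the images of some three operators $Q_X$ span a space of dimension $3\nu$. Then $Q=Q^\om$ with $\dim E=\nu$, and $(E,\om)$ is unique up to a unique isometry.
\item[(b)] If $\rk Q_X=\nu$ for all $X\ne0$ and $n\ge5\nu$, then the type number is at least $3$.
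\item[(c)] Suppose that $\rk Q_X\le\nu$ for all $X$, and that the $Q_X$ are all nonnegative or all nonpositive. Then $Q=Q^\om+Q'$, where $E$ is definite, $\dim E\le\nu$, and the $Q'_X$ are semidefinite. Moreover, for some $c\le c_\nu$ there is a subspace $V_0$ of codimension at most $c$ such that $Q'(V_0,\cdot,\cdot,\cdot)=0$, and $r(V_0)\ge f(c)$ if $E\ne0$.
\end{itemize}
\end{proposition}

In the next two Propositions $\ka$ is constant, and $E$, $\om$, $V_0$ are smooth over $M$.

\begin{proposition}\label{p2}
Suppose that $M$ is simply connected, $Q=Q^\om$, $\rk E=\nu$, and there is a free isotropic triple at every point. Then the conclusions of Theorem~\ref{t2} hold, and $\om$ is the O'Neill tensor of $P\to M$.
\end{proposition}

\begin{proposition}\label{p3}
Suppose that $Q=Q^\om+Q'$ as in Proposition~\ref{p1}(c) at every point. Then locally $M=P/G$, with O'Neill tensor $\om$ and $\dim G=\rk E$, and the $\ka$-conullity of $P$ is at most $d(c)$.
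\end{proposition}

\begin{proposition}\label{p4}
Let $M^n=P/G$ be Einstein, with $k=\dim G\ge1$, and let $P$ have constant $\ka$-conullity $d$. Assume that at every point either
\begin{itemize}
\item[(i)] $d=0$, every nonzero vector is free, and $n>(k+1)^2$; or
\item[(ii)] $r(V)\ge2(d+k+1)^2$.
\end{itemize}
Then $Q$ and $Q^\om$ have the same Ricci tensor. If $d=0$, then $M$ is two-point homogeneous.
\end{proposition}

\begin{lemma}\label{l2}
Suppose that $Q=Q^\om+Q'$ with smooth data, and that $Q'$ vanishes when one argument lies in a subbundle $V_0$. If $x,y,z$ is an orthonormal isotropic triple with $y,z\in V_0$, then $d\ka(x)=0$.
\end{lemma}

\begin{proof}
Evaluate the second Bianchi identity $\cyc(\nabla_xR)(y,z,Z,W)=0$ at $Z=z$, $W=y$. Each term of $\nabla Q^\om$ keeps an undifferentiated factor $\om$, which vanishes. The terms of $\nabla Q'$ vanish because two of their arguments lie in $V_0$. Only $d\ka(x)$ remains.
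\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Proposition~\ref{p1}(a) gives a bundle $E$ and a form $\om$ with $Q=Q^\om$. They are smooth, since their construction is linear algebra of constant rank. Let $X_1,X_2,X_3$ be a free isotropic triple. Then $n-2\nu=\dim K(X_1,X_2)\ge3$, so every unit vector $x$ near $X_1/\|X_1\|$ belongs to an orthonormal isotropic triple. By Lemma~\ref{l2} with $V_0=V$, we have $d\ka=0$. Now apply Proposition~\ref{p2}. The last assertion is Proposition~\ref{p1}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
The conditions of Proposition~\ref{p1}(c) are semialgebraic. So $(E,\om,V_0)$ can be chosen as a semialgebraic function of $Q$, and this function is smooth on the strata of a finite stratification \cite[Chapter 9]{BCR}. Work in a local orthonormal frame. On an open dense set of points, $Q$ stays locally in one stratum, and there the data are smooth. The space $V_0$ is large enough for every unit vector $x$ to belong to a triple as in Lemma~\ref{l2}. Hence $d\ka=0$ on a dense set, and so everywhere. Now apply Proposition~\ref{p3}.
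\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
(a) The inequality $n>(\nu+1)^2$ implies $n\ge5\nu$. So Theorem~\ref{t2} applies locally. Every nonzero vector is free because $\rk Q_X=\nu$, and Proposition~\ref{p4}(i) completes the proof.

(b) Work near a generic point, where $M=P/G$ as above and the conullity of $P$ is constant. The tensor $Q'$ has zero Ricci tensor. For $E\neq0$ this is Proposition~\ref{p4}(ii). For $E=0$, the Ricci tensor of $Q'=Q$ is a multiple of the metric and vanishes on $V_0$. As the $Q'_X$ are semidefinite, $Q'=0$.

If $E=0$, the curvature is constant. Otherwise $Q=Q^\om$, and there is a free isotropic triple by Lemma~\ref{l1}. By Proposition~\ref{p2} we may replace $P$ by a space of constant curvature, and then Proposition~\ref{p4}(ii) applies with $d=0$. So an open dense subset of $M$ is two-point homogeneous. By continuity $\nabla R=0$ on $M$, and the claim follows.
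\end{proof}

\begin{proof}[Proof of the Corollary]
The images of the $Q_X$ form a field of $\nu$-planes on $S^{n-1}$, with $2\nu\le n-1$. By \cite[Theorem 27.16]{St} and Adams' theorem \cite{Ad}, $\nu+1\le\rho(n)$. Here $\rho(n)=8a+2^b$ for $n=2^{4a+b}m$, with $m$ odd and $0\le b\le3$. For $n>256$ we have $\rho(n)^2<n$, so Theorem~\ref{t1}(a) applies.
\end{proof}

\begin{remark}
The Cayley plane with $1\le\sec\le4$ has $1$-rank $7$ and type number $2$. By the Remark in \cite[Section 3]{N1}, no nonzero linear operator $J$ has $JX$ in the image of $Q_X$ for all $X$. So $Q\ne Q^\om$ when $\dim E=7$, and Theorem~\ref{t2} fails for type number $2$.

The Einstein condition in Theorem~\ref{t1} is also needed. Local quotients of an odd-dimensional sphere by a linear flow with nearly equal, but not all equal, weights have an extremal eigenvalue of constant multiplicity $n-2$. In dimension $n\ge6$ they are not two-point homogeneous, by the uniqueness part of Theorem~\ref{t2}.
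\end{remark}

\section{Proof of Proposition~\ref{p1}}\label{s3}

The first Lemma will also be used in Section~\ref{s4}.

\begin{lemma}\label{l3}
Let $m:V\times W\to E$ be bilinear, and suppose that the map $w\mapsto(m(X_1,w),m(X_2,w))$ is onto $E\oplus E$ for some $X_1,X_2$. Let $B(X,w)$ be vector-valued, linear in $w$, and a homogeneous polynomial of degree $1$ or $2$ in $X$. Suppose that $B(X,\cdot)$ vanishes on $\Ker m(X,\cdot)$ for all $X$ in a nonempty open set. Then $B(X,w)=b(X)m(X,w)$, where the linear map $b(X)$ is constant or linear in $X$, respectively.
\end{lemma}

\begin{proof}
On the Zariski open set where $m(X,\cdot)$ is onto, the hypothesis is an algebraic condition. So it holds on all of that set and defines a rational function $b$, homogeneous of degree $0$ or $1$.

Take generic $X_1,X_2$ and any $e\in E$. Choose $w$ with $m(X_1,w)=e$ and $m(X_2,w)=0$. Then $s\,b(sX_1+tX_2)e$ is a polynomial in $s,t$. By symmetry so is $t\,b(sX_1+tX_2)e$. Hence $b$ is polynomial on a generic plane, and the claim follows.
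\end{proof}

Call $X$ \emph{regular} if $\rk Q_X$ is maximal, and put $K_X=\Ker Q_X$.

\begin{lemma}\label{l4}
Let $X$ be regular. There are a nondegenerate space $E_X$, with the rank and signature of $Q_X$, and a bilinear map $m:V\times K_X\to E_X$ such that
$$
Q_Y(Z,Z')=3\<m(Y,Z),m(Y,Z')\>\qquad(Y\in V,\ Z,Z'\in K_X).
$$
Moreover, $Z\in K_X$ implies $X\in K_Z$.
\end{lemma}

\begin{proof}
Write $Q_{X+tY}=Q_X+tB_Y+t^2Q_Y$, where $B_Y$ is linear in $Y$. Take blocks with respect to $I=K_X^\perp$ and $K=K_X$. For small $t$ the $II$ block is invertible. Its Schur complement vanishes, because the rank cannot increase. The terms of order $t$ and $t^2$ give
$$
B_Y^{KK}=0,\qquad Q_Y^{KK}=B_Y^{KI}(Q_X^{II})^{-1}B_Y^{IK}.
$$
The second equation provides $m(Y,Z)=B_Y^{IK}Z$. The first says that $Q(Z,X,Y,Z)=0$ for all $Y$, which means $X\in K_Z$.
\end{proof}

The last assertion is a form of Raki\'c's duality principle \cite{Ra}.

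\medskip
(a) Let the images of $Q_{X_1},Q_{X_2},Q_{X_3}$ be independent, and apply Lemma~\ref{l4} to $X=X_1$. For generic $Y$ we have $K_X+K_Y=V$. So $Q_Y$ has rank $\nu$ on $K_X$, and $m(Y,\cdot)$ is onto, with kernel $K_X\cap K_Y$. This includes $Y=X_2,X_3$. The intersection of their kernels has codimension $2\nu$ in $K_X$, so $m$ satisfies the assumption of Lemma~\ref{l3}.

Apply that Lemma to $B(Y,Z)=Q_Y(Z,Z')$, for each $Z'\in V$. We obtain a bilinear extension $\om:V\times V\to E_X$ of $m$ such that
\begin{equation}\label{e3}
Q_Y(Z,Z')=3\<m(Y,Z),\om(Y,Z')\>
\end{equation}
for $Z\in K_X$. For generic $Y$ it follows that $\om(Y,\cdot)$ vanishes on $K_Y$. Therefore $\om(Y,Y)=0$, and $Q_Y=Q_Y^\om$ on $K_X+K_Y=V$. So $Q=Q^\om$.

If also $Q=Q^{\om'}$ with $\dim E'=\nu$, then $\Ker\om'(Y,\cdot)=K_Y$ for regular $Y$. By Lemma~\ref{l3}, $\om'=u\om$ for a constant map $u$, which must be an isometry.

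\medskip
(b) The quadruples $(Z,X_1,X_2,X_3)$ with $\|Z\|=1$ and $X_i\in K_Z$ form a manifold of dimension $n-1+3(n-\nu)$. Project it to $V^3$. By the duality in Lemma~\ref{l4}, the fibre over a triple of nonzero vectors is the unit sphere of $\bigcap K_{X_i}$. By Sard's theorem a generic fibre has dimension $n-1-3\nu$. So (a) applies and $Q=Q^\om$. Every nonzero vector is free, that is, $r(V)=n$. Now use Lemma~\ref{l1}.

\medskip
(c) Start with a regular $X$, and put $W_0=K_X$ and $E_0=E_X$. The space $E_0$ is definite. Suppose that $W_j$ has codimension at most $c_j$ and that $m(V,W_j)\subset E_j$.

If for some nonzero $e\in E_j$ the form $\<m,e\>$ has rank less than $f(c_j)$ on $W_j\times W_j$, then it has rank less than $f(c_j)+c_j$ on $V\times W_j$. In that case put
$$
W_{j+1}=\{Z\in W_j:\<m(V,Z),e\>=0\},\qquad E_{j+1}=E_j\cap e^\perp .
$$
The codimension of $W_{j+1}$ is at most $c_{j+1}$. The process stops after $j\le\nu$ steps, and we take $V_0=W_j$, $E=E_j$ and $c=c_j$.

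If $m(Y,Z)=0$, then $Q_Y(Z,Z)=0$, and so $Q_YZ=0$ by semidefiniteness. Also $m$ is skew-symmetric on $V_0$, since $Q_Z(Z,Z)=0$. By Lemmas~\ref{l1} and~\ref{l3}, $m$ has an extension $\om$ which satisfies \eqref{e3} for $Z\in V_0$. (If $E=0$, take $\om=0$.) Putting $Z'=Y$ shows that $\om$ is skew-symmetric.

For $Q'=Q-Q^\om$ and $Z\in V_0$ we now have $Q'_YZ=0$ for all $Y$. So $Q'(Z,\cdot,\cdot,\cdot)$ is a $3$-form, and it vanishes by the first Bianchi identity. Finally, for generic $Y$ and any $Z'$, there is $Z\in V_0$ with $\om(Y,Z+Z')=0$. Then $Q'_Y(Z',Z')=Q_Y(Z+Z',Z+Z')$, so $Q'_Y$ is semidefinite.\qed

\section{Proof of Proposition~\ref{p2}}\label{s4}

We first recover O'Neill's equation for $\nabla\om$ from the second Bianchi identity. We then build a connection whose holonomy bundle is $P$.

Choose a metric connection in $E$ and write $S_z=\nabla_z\om$. At a given point, let $X_1,X_2,X_3$ be a free isotropic triple. For $x$ near $X_1$, the vectors $y\in K(x)$ near $X_2$ span $K(x)$. Each such pair $x,y$ extends to a free isotropic triple.

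\begin{lemma}\label{l5}
For a suitable metric connection in $E$, there is a $1$-form $\Phi$ with values in the self-adjoint operators on $E$ such that
\begin{equation}\label{e4}
S_z(x,y)=-\Phi(z)\om(x,y)+\Phi(x)\om(y,z)+\Phi(y)\om(z,x).
\end{equation}
\end{lemma}

\begin{proof}
The identity $\cyc(\nabla_zQ)(x,y,Z,W)=0$, taken at $Z=y$ and $W=x$, reads
\begin{multline}\label{e5}
\<\om(x,y),2S_z(x,y)+S_x(y,z)+S_y(z,x)\>\\
+\<\om(y,z),S_x(x,y)\>+\<\om(z,x),S_y(x,y)\>=0 .
\end{multline}
For a free isotropic pair $x,y$ we vary $z$ and find $S_x(x,y)=0$. By Lemma~\ref{l3}, $S_x(x,y)=A(x)\om(x,y)$ for all $x,y$, with $A$ linear. A change of the metric connection adds an arbitrary skew-adjoint $1$-form to $A$. So we may assume that $A=-2\Phi$ is self-adjoint.

Let $S^0$ be the right-hand side of \eqref{e4}. Substitution shows that $S^0$ satisfies \eqref{e5} and that $S^0_x(x,y)=-2\Phi(x)\om(x,y)$. So $\varphi=S-S^0$ is a $3$-form, and \eqref{e5} gives $\<\om(x,y),\varphi(x,y,z)\>=0$.

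Polarize this in $y$. For free $x$ and $y\in K(x)$ we get $\varphi(x,y,z)=0$. By Lemma~\ref{l3}, $\varphi(x,y,z)=\Lambda(z)\om(x,y)$ with $\Lambda$ linear. Taking $z=x$ gives $\Lambda=0$.
\end{proof}

In particular $d^\nabla\om=\Phi\wedge\om$. So in a local frame $e_a$ of $E$, the components $\om^a$ satisfy $d\om^b=\sum_a\theta^b_a\wedge\om^a$ for some $1$-forms $\theta^b_a$.

On $\cT=TM\oplus E\oplus\R o$ define a connection by
\begin{equation}\label{e6}
\begin{gathered}
D_XY=\nabla_XY+\om(X,Y)-\ka\<X,Y\>o,\\
D_Xe=\nabla_Xe-J_eX,\qquad D_Xo=X .
\end{gathered}
\end{equation}
Fix $p\in M$. If $\ka\ne0$, put $\<o,o\>=1/\ka$; then $D$ is metric, and we let $S\subset\cT_p$ be the quadric $\<u,u\>=1/\ka$. If $\ka=0$, let $S=o+T_pM+E_p$. In both cases $S$ is a space form of curvature $\ka$, and the holonomy group $G$ of $D$ acts on it by isometries.

\begin{lemma}\label{l6}
The curvature of $D$ has the form $F=\sum_a\om^a\otimes k_a$, where $k_ao=2e_a$. The $k_a$ span a parallel subbundle of $\End\cT$.
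\end{lemma}

\begin{proof}
From \eqref{e1}, \eqref{e4} and \eqref{e6},
$$
F(X,Y)o=2\om(X,Y),\qquad F(X,Y)Z=-2J_{\om(X,Y)}Z+2\Phi(Z)\om(X,Y).
$$
Together with skew-adjointness, this shows that $F=F_1+F_2$, where $F_1(X,Y)$ is linear in $\om(X,Y)$ and $F_2$ is the block in $\End E$.

The forms $\om^a$ and $d\om^a$ vanish on isotropic triples, and hence so does $d^DF_1$. Apply the Bianchi identity $d^DF=0$ to a tangent vector $Z$. On an isotropic triple it gives
$$
\cyc F_2(x,y)\,\om(z,Z)=0 .
$$
If the triple is free, then $F_2(x,y)=0$. By Lemma~\ref{l3}, $F_2(X,Y)$ is also linear in $\om(X,Y)$. This proves the first assertion.

The Bianchi identity now reads $\sum_a\om^a\wedge\beta_a=0$, where $\beta_a=Dk_a+\sum_b\theta^b_ak_b$. Evaluate it on $x,y,z$, where $x,y$ is a free isotropic pair, $z\in K(x)$ and $\om(y,z)=e_a$. We get $\beta_a(x)=0$ for an open set of vectors $x$. So $\beta_a=0$.
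\end{proof}

By the Ambrose--Singer theorem, the Lie algebra of $G$ is the span of the $k_a(p)$, which has dimension $\nu$. Let $P$ be the holonomy bundle. Its points are the parallel transports $\tau:\cT_q\to\cT_p$ along paths from $q$ to $p$.

The map $\phi:P\to S$, $\phi(\tau)=\tau o$, is $G$-equivariant. Its differential sends the horizontal lift of $X$ to $\tau X$, and it maps the vertical space isomorphically onto $\tau E_q$. So $\phi$ is a local diffeomorphism. With the metric pulled back from $S$, we have $M=P/G$, and the O'Neill tensor is $\om$.

It remains to prove uniqueness. Let $\pi:U\to M$ be a submersion as in Theorem~\ref{t2}. Realize the space form containing $U$ as a quadric or an affine hyperplane in a vector space. By \eqref{e2} and Proposition~\ref{p1}(a), the vertical bundle of $\pi$ is identified with $\pi^*E$ in such a way that the O'Neill tensor is $\om$. So the trivial ambient bundle over $U$ is identified with $\pi^*\cT$, and $o$ is the position vector.

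In horizontal directions the flat ambient connection has the form \eqref{e6}, with $\nabla_Xe$ replaced by $\nabla_Xe+\Psi(X)e$ for some skew-adjoint $\Psi(X)$. In constant curvature, O'Neill's equations \cite{ON,Gr} express the corresponding derivative $S_x(x,y)+\Psi(x)\om(x,y)$ as a multiple of the shape operator of the fibre, applied to $\om(x,y)$. That operator is self-adjoint, and so is $\Phi(x)$. Hence $\Psi=0$.

Take $p\in\pi(U)$, and identify the ambient space with $\cT_p$ at one point over $p$. We have shown that a horizontal path from this point ends at $\tau o$, where $\tau$ is the $D$-parallel transport back along its projection. The vertical space at the endpoint is $\tau E$, which is tangent to the $G$-orbit. Since $\om$ is onto, the horizontal distribution is bracket generating. By Chow's theorem every point of $U$ is such an endpoint.\qed

\section{Proof of Proposition~\ref{p3}}\label{s5}

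If $E=0$, take $P=M$. Otherwise $r(V_0)\ge30\nu$, and Lemma~\ref{l1} gives the following property, which we use throughout.

\begin{itemize}
\item[$(*)$] For any $Y_1,\dots,Y_9\in V$ and $e\in E$, there are $Z,W\in V_0\cap K(Y_1,\dots,Y_9)$ with $\om(Z,W)=e$.
\end{itemize}

\begin{lemma}\label{l7}
Locally, $E$ is the adjoint bundle of a principal bundle $P$ which has a connection with curvature $-2\om$.
\end{lemma}

\begin{proof}
Choose a metric connection in $E$, and put $S_z=\nabla_z\om$ and $\delta=d^\nabla\om$. Take $Z,W\in V_0$ and $x,y,z\in K(Z,W)$. In the identity $\cyc(\nabla_xQ)(y,z,Z,W)=0$, neither $Q'$ nor the first two terms of \eqref{e1} contribute. So
\begin{equation}\label{e7}
\<\delta(x,y,z),\om(Z,W)\>+\cyc\<\om(x,y),S_z(Z,W)\>=0 .
\end{equation}

Let $z\in V$ and $Z,W\in V_0\cap K(z)$. Choosing $x,y\in K(z,Z,W)$ with $\om(x,y)=e$, we get
$$
\<e,S_z(Z,W)\>=-\<\delta(x,y,z),\om(Z,W)\>.
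$$
By $(*)$, the same $x,y$ serve for any three such triples $(z,Z,W)$. Hence $S_z(Z,W)$ is a well-defined bilinear function of $z$ and $\om(Z,W)$. Write it as $-\Theta(z)^t\om(Z,W)$.

Now let $x,y,z$ be arbitrary, and choose $Z,W\in V_0\cap K(x,y,z)$ with $\om(Z,W)$ prescribed. Then \eqref{e7} gives $\delta=\Theta\wedge\om$. By $(*)$ this equation determines $\Theta$, so $\Theta$ is smooth. For the connection $\nabla^0=\nabla-\Theta$ we have $d^{\nabla^0}\om=0$.

The curvature $R^0$ of $\nabla^0$ therefore satisfies $R^0\wedge\om=0$. For $Z,W\in K(x,y)$ this says
$$
R^0(x,y)\,\om(Z,W)=-R^0(Z,W)\,\om(x,y).
$$
Using $(*)$ as before, we obtain $R^0(x,y)=-2[\om(x,y),\cdot\,]$ for a bilinear skew-symmetric bracket on $E$. The Bianchi identity for $R^0$, evaluated on $x,y\in K(z)$, shows that the bracket is $\nabla^0$-parallel. So each $R^0(x,y)$ is a derivation, and this is the Jacobi identity.

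Trivialize $E$ over a coordinate ball by $\nabla^0$-parallel transport along the rays. The bracket becomes constant and defines a Lie algebra $\mathfrak g$. Let $\varrho$ be the Euler vector field. Let $A$ be the $\mathfrak g$-valued $1$-form with $\iota_\varrho A=0$ and $L_\varrho A=-2\iota_\varrho\om$, obtained by integration along the rays. The connection form of $\nabla^0$ solves the same equations with $R^0$ in place of $-2\om$, so it equals $\operatorname{ad}A$.

The form $\eta=dA+\frac12[A,A]+2\om$ is covariantly closed, and $\iota_\varrho\eta=0$. Hence $L_\varrho\eta=0$, and so $\eta=0$. Thus $A$ is the required connection, for any Lie group $G$ with Lie algebra $\mathfrak g$.
\end{proof}

Give $P$ the metric of $M$ on the horizontal spaces and the metric of $E$ on the vertical ones. Then $M=P/G$, with O'Neill tensor $\om$. By \eqref{e2}, $T=Q'$ on horizontal vectors. The tensor $T$ satisfies both Bianchi identities. Below, $x,y,z$ are horizontal, $Z,W\in V_0$, and $e,e',u$ are vertical.

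\begin{lemma}\label{l8}
We have $T(x,y,Z,e)=0$.
\end{lemma}

\begin{proof}
The tensor $T$ vanishes on four horizontal vectors if one of them lies in $V_0$. So only the vertical parts of covariant derivatives enter $\cyc(\nabla_xT)(y,z,Z,W)=0$, and we get
\begin{multline}\label{e8}
\cyc\big(2T(\om(x,y),z,Z,W)+T(y,z,\om(x,Z),W)\\
+T(y,z,Z,\om(x,W))\big)=0 ,
\end{multline}
where the sum is cyclic in $x,y,z$. We use $(*)$ to isolate single terms.

1. If $y,z,W$ is isotropic, then $T(y,z,W,e)=0$. To see this, choose $x,Z\in V_0\cap K(y,z,W)$ with $\om(x,Z)=e$.

2. If $Z,W\in K(z)$, then $T(Z,W,z,e)=0$. Here choose $x,y\in K(z,Z,W)$ with $\om(x,y)=e$.

3. If $z,W\in V_0\cap K(y)$, then $T(y,z,W,e)=0$. Indeed, by Step 2 and the first Bianchi identity this expression is symmetric in $z,W$. By Step 1 it vanishes for $z=W$.

4. For arbitrary $x,y,Z$, choose $z,W\in V_0\cap K(x,y,Z)$ with $\om(z,W)=e$. Then \eqref{e8} becomes
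\begin{multline*}
2T(\om(x,y),z,Z,W)+T(y,z,\om(x,Z),W)\\
+T(z,x,\om(y,Z),W)+T(x,y,Z,e)=0 .
\end{multline*}
The first term vanishes by Step 3, with $Z$ in the role of $y$ and with $z,W$ interchanged. The second and the third vanish by Step 3 as well.
\end{proof}

\begin{lemma}\label{l9}
We have $T(e,Z,W,u)=0$.
\end{lemma}

\begin{proof}
Let $x,y,z\in V_0$. By Lemma~\ref{l8} and the first Bianchi identity, $T(y,z,w,u)=0$ for every horizontal $w$. So $\cyc(\nabla_xT)(y,z,Z,u)=0$ reduces to
$$
\cyc\big(2T(\om(x,y),z,Z,u)+T(x,y,\om(z,Z),u)\big)=0 .
$$
Given $z,Z$, choose $x,y\in V_0\cap K(z,Z)$ with $\om(x,y)=e$. Then
\begin{equation}\label{e9}
2T(e,z,Z,u)=-T(x,y,\om(z,Z),u).
\end{equation}
The same $x,y$ serve for two pairs $(z,Z)$. So $T(e,z,Z,u)=t(e,\om(z,Z),u)$ for some function $t$, which is odd in its second argument.

The first Bianchi identity now gives $T(x,y,e',u)=-2t(e',\om(x,y),u)$. So \eqref{e9} says that $t$ is symmetric in its first two arguments. Since $T(e,z,Z,u)=T(u,Z,z,e)$, it is skew-symmetric in the first and the third. Hence $t=0$.
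\end{proof}

By Lemmas~\ref{l8} and~\ref{l9}, $T(Z,a,W,b)=0$ for all vectors $a,b$ tangent to $P$. So $T$ vanishes whenever two of its arguments lie in $V_0$. A vector $Z\in V_0$ therefore lies in $\cN$ as soon as $T(Z,\cdot,\cdot,\cdot)$ vanishes on the orthogonal complement of $V_0$ in $TP$. That complement has dimension at most $c+\nu$, so $\cN$ has codimension at most $d(c)$.\qed

\section{Proof of Proposition~\ref{p4}}\label{s6}

We follow the Einstein equation along geodesics of $P$ on which every term can be computed explicitly.

We first recall the standard properties of the nullity (see \cite{Ma}); they follow from the second Bianchi identity, in any signature. The distribution $\cN$ is autoparallel. For $x\in\cN$, the splitting tensor $C_x\in\End(TP/\cN)$ is given by $C_xa=-\nabla_ax \bmod\cN$, and it is linear in $x$. Along a unit geodesic tangent to $\cN$,
$$
C'=C^2+\ka,\qquad T'(a,b,\cdot,\cdot)=T(Ca,b,\cdot,\cdot)+T(a,Cb,\cdot,\cdot).
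$$
Let $\mathsf c,\mathsf s$ solve $f''+\ka f=0$, with initial data $(1,0)$ and $(0,1)$. If $C(0)=0$, then $C=(\ka\mathsf s/\mathsf c)I$. So $T(t)=\mathsf c^{-2}T(0)$ in a parallel frame.

Let $\xi_1,\dots,\xi_k$ be a basis of the Killing fields of the $G$-action. For horizontal $y$, define symmetric matrices
\begin{gather*}
h_{ab}=\<\xi_a,\xi_b\>,\qquad B(y)_{ab}=\<\nabla_y\xi_a,\xi_b\>,\qquad T(y)_{ab}=T(\xi_a,y,y,\xi_b),\\
\Gamma(y)_{ab}=\<(\nabla_y\xi_a)^{\mathrm{hor}},(\nabla_y\xi_b)^{\mathrm{hor}}\>.
\end{gather*}
Up to sign, $B$ is the second fundamental form of the fibres. Since $\<\nabla_y\xi_a,w\>=-\<\om(y,w),\xi_a\>$ for horizontal $w$, the matrix $\Gamma(y)$ is positive definite exactly when $y$ is free. Let $\lambda$ be the constant for which $\Ric_Q=\lambda g$. The trace of \eqref{e2} is
\begin{equation}\label{e10}
\lambda\|y\|^2=\Ric_T(y,y)-\tr h^{-1}T(y)+3\tr h^{-1}\Gamma(y).
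\end{equation}

Fix a point of $P$. Call a horizontal unit vector $x$ \emph{good} if it is free and
$$
x\in\cN,\qquad C_x=0,\qquad B(x)=0,\qquad \nabla_x\xi_a\in\cN\ \text{ for all }a .
$$
Call horizontal vectors $x,y$ \emph{separated} if
$$
\<x,y\>=0,\qquad\om(x,y)=0,\qquad\<\nabla_x\xi_a,\nabla_y\xi_b\>=0\ \text{ for all }a,b .
$$

\begin{lemma}\label{l10}
Every horizontal vector is separated from some good vector.
\end{lemma}

\begin{proof}
In case (ii), the number of linear conditions on the good vector is at most $d^2+d+kd+2k^2+k+1\le r(V)-k$. So Lemma~\ref{l1} applies.

In case (i), recall that $\nabla[\xi_a,\xi_b]$ is a combination of $[\nabla\xi_a,\nabla\xi_b]$ and $R(\xi_a,\xi_b)$. If $\om(x,y)=0$, both $\nabla[\xi_a,\xi_b]$ and $R(\xi_a,\xi_b)$ vanish on the pair $x,y$. So $\<\nabla_x\xi_a,\nabla_y\xi_b\>$ is symmetric in $a,b$. This leaves at most $1+k+k(k+1)=(k+1)^2<n$ conditions, and every nonzero solution is free.
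\end{proof}

Let $x$ be good, and let $y$ be separated from it. Along the horizontal geodesic with initial velocity $x$, identify tangent spaces by parallel transport. The fields $\xi_a$ are Jacobi fields and the velocity lies in $\cN$. So
$$
\xi_a(t)=\mathsf c\,\xi_a+\mathsf s\,\nabla_x\xi_a,\qquad h(t)=\mathsf c^2h+\mathsf s^2\Gamma(x),
$$
and $y$ stays horizontal. The field $\nabla_y\xi_a$ is parallel, since its derivative is $R(x,\xi_a)y=0$. Its scalar product with $\xi_b(t)$ is $\mathsf cB_{ab}$, where $B=B(y)$. Also $T(y)$ is constant, because $\nabla_x\xi_a\in\cN$. So at time $t$, equation \eqref{e10} reads
\begin{multline}\label{e11}
\lambda\|y\|^2=\mathsf c^{-2}\Ric_T(y,y)-\tr h(t)^{-1}T(y)\\
+3\tr h(t)^{-1}\big(\Gamma(y)+Bh^{-1}B-\mathsf c^2Bh(t)^{-1}B\big),
\end{multline}
where the quantities without the argument $t$ are taken at $t=0$.

\begin{lemma}\label{l11}
For every good $x$ we have $\Gamma(x)=\ka h$. In particular $\ka\ne0$, the matrix $h$ is definite, and $\lambda=3k\ka$.
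\end{lemma}

\begin{proof}
By Lemma~\ref{l10} we may take $y$ good as well. Choose the $\xi_a$ so that $\Gamma(x)=I$ and $h=\operatorname{diag}(1/\mu_a)$. Since $\mathsf c^2=1-\ka\mathsf s^2$, equation \eqref{e11} becomes
$$
\lambda=3\sum_a\frac{\mu_a\,\Gamma(y)_{aa}}{1+(\mu_a-\ka)\mathsf s^2}.
$$
The right-hand side is a constant rational function of $\mathsf s^2$. All the $\Gamma(y)_{aa}$ are positive, so terms with the same denominator cannot cancel. Hence every $\mu_a$ equals $\ka$. The value of $\lambda$ follows from \eqref{e10}, applied to $x$.
\end{proof}

Now let $y$ be any horizontal vector, and choose a good $x$ separated from it. By Lemma~\ref{l11}, $h(t)=h$. So \eqref{e11} says that
$$
\mathsf c^{-2}\Ric_T(y,y)-3\mathsf c^2\tr(h^{-1}B)^2
$$
is constant. As $\ka\ne0$, the function $\mathsf c$ is not constant, so both coefficients vanish. Since $h$ is definite, $B=0$. The point of $P$ was arbitrary, so the fibres are totally geodesic.

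It follows that $h$ is constant along every horizontal geodesic. Differentiating it twice in the direction $y$ gives $T(y)=\Gamma(y)-\ka\|y\|^2h$. Substitute this, with $\Ric_T(y,y)=0$ and $\lambda=3k\ka$, into \eqref{e10}. We find $\tr h^{-1}\Gamma(y)=k\ka\|y\|^2$. Therefore
$$
\Ric_{Q^\om}(y,y)=3\tr h^{-1}\Gamma(y)=\lambda\|y\|^2,
$$
which is the first assertion.

Finally let $d=0$. Then $Q=Q^\om$ and $\Gamma(y)=\ka\|y\|^2h$, so the eigenvalues of every Jacobi operator lie in $\{\ka,4\ka\}$. The fibres are totally geodesic and $P$ has constant curvature, so O'Neill's equations give $\nabla\om=0$ in horizontal directions. Thus $M$ is locally symmetric and has no plane of zero curvature. It has rank one.\qed

\end{document}
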